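# A short proof of the explicit Sato–Tate bound, and a quadratic improvement

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f$ be a non-CM holomorphic cuspidal newform of even weight $k\ge2$, level $N$ and trivial nebentypus. Write $a_f(p)=2p^{(k-1)/2}\cos\theta_p$ with $\theta_p\in[0,\pi]$, and let $d\mu=\frac2\pi\sin^2\theta\,d\theta$. For an interval $I\subseteq[0,\pi]$ and $x\ge3$, put

$$
\Delta=\left|\frac{\#\{p\le x:\ p\nmid N,\ \theta_p\in I\}}{\pi(x)}-\mu(I)\right|,
\qquad
\delta=\frac{\log((k-1)N\log x)}{\sqrt{\log x}}.
$$

**Known results.** Barnet-Lamb, Geraghty, Harris and Taylor [BGHT] proved the Sato–Tate conjecture, $\Delta\to0$. The known unconditional effective bounds rest on the automorphy of symmetric powers, due to Newton and Thorne [NT].

When $N$ is squarefree or $f$ comes from an elliptic curve, Thorner [T1] proved $\Delta\ll\delta$. In the same two cases, Hoey, Iskander, Jin and Trejos Suárez [HIJT] proved

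$$\Delta\le58.1\,\delta .$$

For arbitrary level, [T2, §2] gives $\Delta\ll\delta^{1/2}$. These papers use zero-free regions for $L(s,\mathrm{Sym}^m f)$ whose width, for fixed $f$ and bounded height, is at best of order $1/(m^2\log m)$. I know of no stronger unconditional bound, and of no other proof of the explicit one.

**New results.** The main purpose of this paper is a short proof, checkable by hand, of the theorem of [HIJT]. It needs no restriction on the level.

**Theorem 1.** *For every $f$ as above, every $I$ and every $x\ge3$, we have $\Delta\le57\,\delta$.*

Changing one polynomial in the proof squares the error term.

**Theorem 2.** *For every $f$ as above, every $I$ and every $x\ge3$,*

$$\Delta\le30000\,\delta^2=30000\,\frac{\log^2((k-1)N\log x)}{\log x}.$$

*Moreover, for $m\ge1$, every zero $\beta+i\gamma$ of $L(s,\mathrm{Sym}^m f)$ satisfies*

$$1-\beta\ge\frac1{2400\,m\log\big(7(k-1)N(m+1+|\gamma|)\big)}.$$

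**What is simpler.** As in earlier proofs, we combine a zero-free region with trigonometric approximation. There are three simplifications.

1. One inequality, $U_1^2(U_m\pm2)^2\ge0$ for the characters $U_j$ of $\mathrm{SU}(2)$, excludes real and complex zeros together. It replaces the three auxiliary Rankin–Selberg products of [HIJT, §4].
2. The only information needed on the number of zeros is the one-line bound (3) below. It replaces the Riemann–von Mangoldt formula of [HIJT, §5] and the log-free density estimate of [T1].
3. One compactly supported weight removes the contour shift, the residues at $0$ and $-1$, the lower bound for small zeros, and partial summation. No computer-assisted estimate remains.

The positivity method is de la Vallée Poussin's. Our factor $U_1^2$ exploits the occurrence of $\mathrm{Sym}^m$ in $\mathrm{Sym}^2\otimes\mathrm{Sym}^m$, a mechanism used against real zeros in [GHL], [HR] and [T1]. The use of Selberg's polynomials follows Rouse and Thorner [RT].

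## 2. Notation and quoted results

Set

$$X=\log x,\qquad \ell=\log((k-1)NX),\qquad T=X^2/8,$$

so that $\delta=\ell/\sqrt X$.

The functions $U_j(\theta)=\sin((j+1)\theta)/\sin\theta$ are orthonormal for the inner product $\langle\cdot,\cdot\rangle$ of $L^2(\mu)$. They satisfy $|U_j|\le U_j(0)=j+1$ and

$$U_aU_b=U_{|a-b|}+U_{|a-b|+2}+\dots+U_{a+b}.$$

Say that a finite sum $\sum c_jU_j$ has *positive type* if all $c_j\ge0$. Sums and products of functions of positive type have positive type.

We quote four results. None of them concerns the zeros of $L(s,\mathrm{Sym}^m f)$, $m\ge1$, in the critical strip.

**(A) Symmetric power $L$-functions** ([NT]; for these standard consequences see [T1, Theorem 6.1] and [T2, §3]). The function $L_j(s)=L(s,\mathrm{Sym}^jf)$ is an Euler product of degree $j+1$ whose local roots have modulus at most $1$. For $p\nmid N$ the roots are $e^{i(j-2\nu)\theta_p}$, $0\le\nu\le j$. Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. For $j\ge1$ there are shifts $0\le\kappa_{j,\nu}\le j(k-1)/2+2$ such that

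$$\xi_j(s)=q_j^{s/2}L_j(s)\prod_{\nu=0}^j\Gamma_{\mathbb R}(s+\kappa_{j,\nu})$$

is entire of order $1$ and satisfies $\xi_j(s)=\pm\xi_j(1-s)$. The same holds for $\xi_0(s)=(s-1)\zeta(s)\Gamma_{\mathbb R}(s+2)$. Here $q_j$ is the Artin conductor of $\mathrm{Sym}^jV$, where $V$ is the $\lambda$-adic representation attached to $f$, and $q_1=N$ [C].

**(B) Conductors** [U, Theorem 1]. For $\lambda\nmid p$, the conductor exponent at $p$ of a $\lambda$-adic representation $V'$ is $\int_{-1}^\infty\operatorname{codim}(V')^{G^u}du$. The $G^u$ are the ramification groups in the upper numbering.

A group that acts trivially on $V$ acts trivially on $\mathrm{Sym}^jV$. Hence $\operatorname{codim}(\mathrm{Sym}^jV)^{G^u}\le(j+1)\operatorname{codim}V^{G^u}$. Integrating gives, for every level,

$$q_j\le N^{j+1}.\tag{1}$$

**(C) Selberg's polynomials** [M, Chapter 1]. For an arc $I$ of $\mathbb R/2\pi\mathbb Z$ and an integer $M\ge1$, there are trigonometric polynomials $H^-\le1_I\le H^+$ of degree at most $M$ with $\int_{-\pi}^{\pi}|H^\pm-1_I|\,d\theta=2\pi/(M+1)$.

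**(D) Ordinary primes** [RS, (3.2), (3.5), (3.16)]. For $x\ge41$,

$$\frac xX\le\pi(x)\le\frac xX\Big(1+\frac3{2X}\Big),\qquad \sum_{p\le x}\log p\ge x\Big(1-\frac1X\Big).$$

## 3. Zeros

In this section $X$ may be any real number at least $14$. The zeros $\rho=\beta+i\gamma$ of $\xi_j$ satisfy $0\le\beta\le1$, by the Euler product and the functional equation. Zeros are always counted with multiplicity. For $n=p^r$ put $\theta_n=r\theta_p$, and define

$$D(s,P)=\sum_{(n,N)=1}\frac{\Lambda(n)P(\theta_n)}{n^s}\qquad(\Re s>1).$$

**Lemma 3.** *Let $P=\sum_{j\le T}c_jU_j$ have positive type. If $1<\Re s\le2$ and $|\Im s|\le T$, then*

$$\Re D(s,P)+\sum_jc_j\sum_{\xi_j(\rho)=0}\Re\frac1{s-\rho}\le c_0\,\Re\frac1{s-1}+P(0)\,\ell.\tag{2}$$

Every term in the sum over zeros is nonnegative, so any of them may be discarded.

*Proof.* By linearity we may take $P=U_j$. Since $\xi_j(\frac12+z)$ is even or odd, its Hadamard product has no exponential factor once $\rho$ is paired with $1-\rho$. Taking the logarithmic derivative gives

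$$-\Re\frac{L_j'}{L_j}(s)+\sum_\rho\Re\frac1{s-\rho}=1_{j=0}\,\Re\frac1{s-1}+\frac{\log q_j}2+\sum_{\nu=0}^j\Re\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(s+\kappa_{j,\nu}).$$

In Binet's formula

$$\frac{\Gamma'}{\Gamma}(w)=\log w-\int_0^\infty\Big(\frac1{1-e^{-u}}-\frac1u\Big)e^{-wu}\,du,$$

the bracket lies in $[0,1]$. So for $\Re z\ge1$,

$$\Re\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(z)\le\frac12\log\frac{e^2|z|}{2\pi}\le\frac12\log(2|z|).$$

We apply this with $|s+\kappa_{j,\nu}|\le4+T+T(k-1)/2\le2T(k-1)$. Replacing $-L_j'/L_j(s)$ by $D(s,U_j)$ costs at most

$$(j+1)\sum_{p\mid N}\frac{\log p}{p-1}\le\frac{j+1}2\log(2N).$$

By (1), the conductor, the gamma factors and the ramified primes together contribute at most

$$\frac{j+1}2\log\big(N\cdot4T(k-1)\cdot2N\big)\le(j+1)\ell.\qquad\square$$

Take $P=U_m$ and $s=2$ in (2). Since $|D(2,U_m)|\le m+1$ and $\Re\frac1{2-\rho}\ge\frac1{2+\gamma^2}$, we get

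$$\sum_{\xi_m(\rho)=0}\frac1{2+\gamma^2}\le(m+1)(\ell+1)\qquad(1\le m\le T).\tag{3}$$

**Lemma 4.** *Let $2\le m+1\le X/7$. Every zero $\rho$ of $\xi_m$ with $|\gamma|\le T$ satisfies*

$$1-\beta\ge\eta:=\frac1{28(m+3)^2\ell}.$$

*Proof.* Suppose that $1-\beta<\eta$, and put $\sigma=1+6\eta$. The polynomials

$$P=U_1^2(U_m^2+4),\qquad R=4U_1^2U_m$$

have positive type and degree at most $T$. Since $P\pm R=U_1^2(U_m\pm2)^2\ge0$, we have $P\ge|R|$. Therefore

$$0\le D(\sigma,P)+\Re D(\sigma+i\gamma,R).\tag{4}$$

From $U_1U_m=U_{m-1}+U_{m+1}$ and $U_1^2=1+U_2$ we read off

$$\langle P,1\rangle=6,\qquad\langle R,U_m\rangle=8,\qquad\langle R,1\rangle=4\cdot1_{m=2}.$$

Also $P(0)+R(0)=4(m+3)^2$. Apply (2) to both terms of (4), keeping only the zero $\rho$ in the second. For $m\ne2$ this gives

$$0\le\frac6{\sigma-1}-\frac8{\sigma-\beta}+4(m+3)^2\ell<\frac1\eta-\frac8{7\eta}+\frac1{7\eta}=0,$$

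a contradiction.

For $m=2$, keep $\rho$ in the first term as well. Here $P=(U_1+U_3)^2+4U_1^2$, so $\langle P,U_2\rangle=8$. Put $a=\sigma-1$ and $b=\sigma-\beta$. The upper bound acquires the extra terms

$$\frac4a\cdot\frac{a^2}{a^2+\gamma^2}-\frac8b\cdot\frac{b^2}{b^2+\gamma^2}.$$

This quantity is at most $0$ because $a\le b\le2a$, so the same contradiction follows. $\square$

## 4. From zeros to primes

Since $\Delta\le1$, both bounds on $\Delta$ are trivial unless $\delta<1/57$. We assume this from now on. The function $(\log X)/\sqrt X$ increases and then decreases, and it exceeds $1/57$ at $X=\log3$ and at $X=2^{19}$. Hence

$$X>2^{19},\qquad13<\ell<\sqrt X.\tag{5}$$

**Proposition 5.** *Let $M$ be an integer with $1\le M\le T$, and let $\eta>0$. Suppose that every zero of $\xi_1,\dots,\xi_M$ with $|\gamma|\le T$ has $\beta\le1-\eta$. Then*

$$\Delta\le\frac4{M+1}+\frac9X+42M\ell E,\qquad\text{where }E=Xx^{-\eta}+X^{-2}.$$

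*Proof.* **Step 1: a weight.** Let $\phi$ be the indicator of $[X/2,X]$, convolved five times with the uniform probability density on $[-1/X,0]$. Then $\phi\in C^4$ and $0\le\phi\le1$. It is supported in $[X/2-5/X,X]$ and equals $1$ on $[X/2,X-5/X]$. Its transform is

$$\Phi(s)=\int\phi(u)e^{su}\,du=\frac{x^s-x^{s/2}}s\Big(\frac{1-e^{-s/X}}{s/X}\Big)^5.$$

Put $w_p=\phi(\log p)(\log p)/X$ for $p\nmid N$, and $w_p=0$ for $p\mid N$. Then $0\le w_p\le1$, and $w_p=0$ for $p>x$. By (D) and (5),

$$X\sum_pw_p\ge x\Big(1-\frac5X\Big)\Big(1-\frac1{X-1}\Big)-X\sqrt x-\log N\ge x\Big(1-\frac7X\Big).$$

Using (D) again,

$$\sum_{p\le x}(1-w_p)\le\frac9X\,\pi(x).\tag{6}$$

**Step 2: the explicit formula.** Fix $1\le m\le M$. Write $-L_m'/L_m(s)=\sum\Lambda_m(n)n^{-s}$, so that $|\Lambda_m|\le(m+1)\Lambda$. We claim that

$$\sum_n\Lambda_m(n)\phi(\log n)=-\sum_{L_m(\rho)=0}\Phi(\rho),\tag{7}$$

where the trivial zeros are included. Indeed, $L_m$ is entire of order $1$, so for $s=2+it$ its Hadamard product gives

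$$\sum_n\frac{\Lambda_m(n)\log n}{n^s}=-\sum_\rho\frac1{(s-\rho)^2}=-\sum_\rho\int_0^\infty ue^{(\rho-s)u}\,du.$$

Multiply by $\Psi(s)=\frac1{2\pi}\int\phi(u)u^{-1}e^{su}\,du$ and integrate over $t$. Fourier inversion gives $\int\Psi(s)e^{-su}\,dt=\phi(u)/u$, which yields (7). Termwise integration is valid because $\Psi(s)\ll_\phi(1+|t|)^{-4}$, while $|2-\rho|\le(1+|t|)|s-\rho|$ and $\sum|2-\rho|^{-2}<\infty$.

**Step 3: bounding the sum over zeros.** For a zero of $\xi_m$ we have

$$|\Phi(\rho)|\le\frac X2x^\beta
\qquad\text{and}\qquad
|\Phi(\rho)|\le\frac{2x^\beta}{|\gamma|}\min\Big(1,\frac{2X}{|\gamma|}\Big)^5.$$

Consequently

$$(2+\gamma^2)|\Phi(\rho)|\le
\begin{cases}
5Xx^{1-\eta}&\text{if }|\gamma|\le T,\\[2pt]
2^7xX^5/T^4=2^{19}x/X^3\le x/X^2&\text{if }|\gamma|>T.
\end{cases}$$

By (3), these zeros contribute at most $5(m+1)(\ell+1)xE$ to (7).

The remaining zeros of $L_m$ are $-\kappa_{m,\nu}-2r$ for integers $r\ge0$. They contribute at most

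$$(m+1)\int\frac{\phi(u)}{1-e^{-2u}}\,du\le(m+1)X.$$

On the left of (7), higher prime powers and primes dividing $N$ contribute at most $(m+1)(X\sqrt x+\log N)$. By (5), these last two errors total at most $(m+1)x/X^2\le(m+1)xE$. Now divide by $X$, and use $5\ell+6\le6\ell$ and $x/X\le\pi(x)$:

$$\Big|\sum_pw_pU_m(\theta_p)\Big|\le6(m+1)\ell E\,\pi(x).\tag{8}$$

**Step 4: approximating the interval.** With $H^\pm$ as in (C), write

$$F^\pm(\theta)=H^\pm(\theta)+H^\pm(-\theta)=\sum_{m=0}^Mc_m^\pm U_m(\theta).$$

Then $F^-\le1_I\le F^+$ on $[0,\pi]$. (At $0$ and $\pi$, note that $H^-\le0$ by continuity.) Also $\int_0^\pi|F^\pm-1_I|\,d\theta\le2\pi/(M+1)$. Since $|U_m|\sin^2\theta\le1$, it follows that

$$|c_m^\pm-\langle1_I,U_m\rangle|\le\frac4{M+1}.$$

We have $\langle1_I,U_0\rangle=\mu(I)$, and for $m\ge1$,

$$|\langle1_I,U_m\rangle|=\frac1\pi\Big|\int_I\big(\cos m\theta-\cos(m+2)\theta\big)\,d\theta\Big|\le\frac4{\pi m}.$$

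Thus $(m+1)|c_m^\pm|\le4+8/\pi<7$ for $1\le m\le M$. Sum the inequalities $F^-\le1_I\le F^+$ at the points $\theta_p$ with weights $w_p$, and use (8):

$$\Big|\sum_pw_p\big(1_I(\theta_p)-\mu(I)\big)\Big|\le\Big(\frac4{M+1}+42M\ell E\Big)\pi(x).$$

The left side differs from $\Delta\,\pi(x)$ by at most $\sum_{p\le x}(1-w_p)$. So (6) completes the proof. $\square$

## 5. Proof of Theorem 1

Take $M=\lfloor1/(14\delta)\rfloor$. Since $\delta<1/57$, we have $M\ge4$, and so $M+3\le7M/4\le1/(8\delta)$. By (5), $M+1\le X/7$. For $1\le m\le M$, the width of the region in Lemma 4 is at least

$$\frac{64\delta^2}{28\ell}\ge\frac{2\ell}X.$$

Apply Proposition 5 with $\eta=2\ell/X$. Then $x^{-\eta}\le X^{-2}$, so $E\le2/X$. Also $42M\ell\le3\sqrt X$. Therefore

$$\Delta\le56\delta+\frac9X+\frac6{\sqrt X}\le57\delta,$$

because $\delta>13/\sqrt X$. $\square$

This completes the proof of the theorem of [HIJT], both for squarefree level and for elliptic curves of arbitrary conductor.

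## 6. Proof of Theorem 2

The factor $m^2$ in Lemma 4 comes from majorizing $|U_m|$ by $1+U_m^2/4$, which has size $m^2$ at $\theta=0$. A truncation of $1/|\sin\theta|$ gives a majorant of positive type whose size there is only of order $m$.

**Lemma 6.** *Let $X$ be any real number and $m$ an integer with $2\le m+1\le X/7$. Every zero of $\xi_m$ with $|\gamma|\le T$ satisfies*

$$1-\beta\ge\eta:=\frac1{2400\,m\ell}.$$

*Proof.* For $m\le2$ this follows from Lemma 4, so let $m\ge3$. Put $J=3(m+1)^2$ and $y=\cos^2\theta=U_1^2/4$. Let

$$B(\theta)=\sum_{0\le j<J}\binom{2j}j\frac{y^j}{4^j},$$

a partial sum of the series for $(1-y)^{-1/2}$. Then $B$ has positive type, and $0<B\le1/|\sin\theta|$. The full series has positive coefficients and its square is $\sum y^j$. Hence

$$\sum_{0\le j<J}y^j\le B^2\le\sum_{0\le j<2J}y^j.$$

The upper bound gives $B(0)\le\sqrt6\,(m+1)$. Put $v=(m+1)^2\sin^2\theta$. The lower bound and the concavity of $1-e^{-3v}$ give

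$$B^2\sin^2\theta\ge1-y^J\ge1-e^{-3v}\ge0.95\min(1,v)\ge0.95\sin^2((m+1)\theta).$$

Thus $|U_m|\le1.03\,B$.

Keep $R=4U_1^2U_m$, but now take $P=4.12\,U_1^2B$. Then $P\ge|R|$, and $P$ has positive type and degree $2J\le T$. Moreover,

$$\langle P,1\rangle\le4.12\cdot\frac2\pi\int_0^\pi4\cos^2\theta\sin\theta\,d\theta=4.12\cdot\frac{16}{3\pi}<7,$$

$$P(0)+R(0)\le16(1.03\sqrt6+1)(m+1)\le60(m+1)\le80m.$$

As before, $\langle R,U_m\rangle=8$ and $\langle R,1\rangle=0$. If $1-\beta<\eta$, then (4) and (2) with $\sigma=1+14\eta$ give

$$0\le\frac7{\sigma-1}-\frac8{\sigma-\beta}+80m\ell<\frac1{2\eta}-\frac8{15\eta}+\frac1{30\eta}=0,$$

a contradiction. $\square$

Taking $X=7(m+1+|\gamma|)$ in Lemma 6 gives the zero-free region of Theorem 2. The trivial zeros satisfy the stated inequality because they have $\beta\le0$.

For the bound on $\Delta$, return to $X=\log x$. We may assume $30000\,\delta^2<1$, so (5) holds. Take $M=\lfloor1/(7200\delta^2)\rfloor$, which satisfies $5\le M+1\le X/7$. By Lemma 6, Proposition 5 applies with $\eta=3\ell/X$. Then $E\le2/X^2$ and $42M\ell E\le1/X$. Hence

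$$\Delta\le28800\,\delta^2+\frac{10}X\le30000\,\delta^2.\qquad\square$$
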